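\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}
\def\bd{{\bf d}}
\def\bV{{\bf V}}
\def\bE{{\bf E}}
\def\bp{{\bf p}}
\def\bg{{\bf g}}
\def\bu{{\bf u}}
\def\bt{{\bf t}}
\def\be{{\bf e}}
\def\sK{{\mathsf K}}
\def\sd{{\mathsf d}}
\def\sL{{\mathsf L}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Localized solutions of the Euler-Poisson equations]
{On localized three-dimensional solutions of the repulsive Euler-Poisson equations that never blow up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the pressureless repulsive Euler-Poisson equations with a constant background have nonstationary time-periodic solutions of finite energy in $\mathbb R^3$. These solutions are arbitrarily small in any prescribed Sobolev norm and describe a plasma wave running around a ring. Thus, in contrast with the radially symmetric case, a localized oscillation of cold plasma need not break. Breaking is prevented by a drift along the ring, of the order of the squared amplitude, which compensates for the nonlinear shift of frequency.
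\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the system
\begin{equation}\label{EP}
\frac{\partial n}{\partial t}+\Div(n\bV)=0,\qquad
\frac{\partial \bV}{\partial t}+(\bV\cdot\nabla)\bV=\nabla\Phi,\qquad
\Delta\Phi=n-1,
\end{equation}
for the density $n$, the velocity $\bV$ and the potential $\Phi$, with $x\in\mathbb R^{\bd}$. It is the electrostatic model of cold electrons moving through immobile ions. The electric field $\bE=-\nabla\Phi$ satisfies
\begin{equation}\label{field}
\Div\bE=1-n,\qquad \rot\bE=0,
\end{equation}
and the energy of a solution is $\frac12\int(n|\bV|^2+|\bE|^2)\,dx$.

In the linear approximation, a perturbation of the density oscillates with frequency $1$ and does not spread. Dawson \cite{Daw} observed that for cylindrical and spherical oscillations the true frequency depends on the amplitude. Neighbouring particles then fall out of phase, their trajectories cross, and the oscillation breaks. This effect limits the lifetime of the waves used in plasma accelerators \cite{ESL}. It raises the question whether a localized oscillation in physical space can live forever. For radially symmetric solutions the answer is negative \cite{R,CS}. We show that without this symmetry it is positive.

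Let $\bd=3$. We write $(r,\theta,x_3)$ for cylindrical coordinates and $R_\alpha$ for the rotation through the angle $\alpha$ about the $x_3$-axis.

\begin{defn}
A solution of \eqref{EP} is a rotating wave of order $m$ and frequency $\omega$ if its state at time $t$ is the state at time $0$ rotated by $R_{\omega t/m}$, and the state at time $0$ is invariant under $R_{2\pi/m}$.
\end{defn}

A rotating wave is defined for all $t\in\mathbb R$ and has the period $2\pi/\omega$. Our main result is the following.

\begin{theorem}\label{MT}
Let $\bd=3$ and let $s\ge4$ be an integer. There exist an integer $m\ge2$ and constants $\eps_0,C>0$ such that for every $\eps\in(0,\eps_0)$ system \eqref{EP} has a rotating wave of order $m$ with
$$
n\ge\tfrac12,\qquad \|(\bV,\bE)(t)\|_{H^s(\mathbb R^3)}\le C\eps,\qquad C^{-1}\eps^2\le1-\omega\le C\eps^2,
$$
and
\begin{equation}\label{form}
\bV=\eps\nabla\big(f_\eps\sin(m\theta-\omega t)\big)+O(\eps^2),\quad
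\bE=\eps\nabla\big(f_\eps\cos(m\theta-\omega t)\big)+O(\eps^2).
\end{equation}
Here $f_\eps=f_\eps(r,x_3)$ satisfies $\|\nabla(f_\eps\cos m\theta)\|_{L^2}\ge C^{-1}$, and the remainders are taken in $H^{s-1}$, uniformly in $t$. In particular, these solutions are nonstationary, have finite energy and are classical for all time.
\end{theorem}

Thus every Sobolev neighbourhood of the steady state contains genuine plasma oscillations that neither break nor decay. Their vorticity is $O(\eps^2)$, so to the leading order they are ordinary Langmuir waves. The proof is analytical and uses no numerical computations.

The critical threshold for $\bd=1$ was found in \cite{ELT}. Rozanova \cite{R} showed, partly with the help of numerics, that for $\bd\ne1,4$ a globally smooth radial solution must be affine or a simple wave, and noted that such solutions cannot be localized perturbations of the steady state. Carrillo and Shu \cite{CS} proved a necessary and sufficient condition for the global existence of radial solutions with compactly supported density. It rests on the fact that all characteristics must have the same period. See also \cite{BL}, the study of nonsymmetric affine solutions in \cite{RT}, and the recent account in \cite{R26}. Small irrotational data give global solutions in the presence of pressure \cite{Guo} and in the pressureless ion model \cite{EJW}. Both results use dispersion, which \eqref{EP} lacks. For $\bd=2$ there are obvious steady circular vortices. They have no direct analogue for $\bd=3$, because the centrifugal force of a localized azimuthal flow is not a gradient. To our knowledge, no nontrivial global smooth solution of \eqref{EP} with finite energy was previously known in $\mathbb R^3$.

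Some of our tools come from hydrodynamics. The separation of a motion into a displacement and a drift, and the role of the circulation, follow the Lagrangian-mean theory \cite{AM}. The reduced functional is an averaged Lagrangian in the sense of \cite{W}. Bending a straight tube into a thin ring, subject to a solvability condition, is classical for vortex rings \cite{Fr}; for recent steady Euler flows localized near a circle see \cite{Gav,DEP,EF}. The Gaussian core of our wave is analogous to the ground state of the logarithmic Schr\"odinger equation \cite{BM}.

\section{Rotating waves along characteristics}\label{S2}

Put $\sK x=e_3\times x$. Let ${\bf H}^s$ be the space of vector fields in $H^s(\mathbb R^3)$ that commute with $R_{2\pi/m}$ and with the reflections $x_2\mapsto-x_2$ and $x_3\mapsto-x_3$. The operator $D=m^{-1}\partial_\theta$ acts on scalars and on the cylindrical components of vector fields. Thus $mD\xi=(\sK x\cdot\nabla)\xi-\sK\xi$ and $Dx=0$. It commutes with $\sK$, $\nabla$, multiplication by axisymmetric functions, and the projections $\mathbb Q=\nabla\Delta^{-1}\Div$ and $\mathbb P=1-\mathbb Q$. We denote by $\Pi_j$ the projection onto $\ker(D^2+j^2)$, and by $\langle\cdot\rangle$ the average over $\theta$. Finally,
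$$
J(S)=\tfrac12\big((\tr S)^2-\tr S^2\big),\qquad [g,w]=\Delta g\,\Delta w-\nabla^2g:\nabla^2w .
$$

We first find the field created by a displacement $\xi$ of the uniform density.

\begin{lem}\label{Lfield}
Let $\xi$ be small in ${\bf H}^s$, $Y=x+\xi$ and $S=\nabla\xi$. The equation
\begin{equation}\label{p}
\bp=\mathbb P(\xi-S^T\bp)+\nabla\Delta^{-1}\big(J(S)+2\det S-(\cof\nabla Y-{\rm Id}):\nabla\bp\big)
\end{equation}
has a unique solution $\bp(\xi)\in{\bf H}^s$, analytic in $\xi$. The functions $n_*,\bE_*$ defined by $n_*\circ Y=1/\det\nabla Y$ and $\bE_*\circ Y=\xi-\bp$ satisfy \eqref{field}.
\end{lem}

\begin{proof}
The curl of $S^T\bp$ and the scalar under $\Delta^{-1}$ are sums of products of first derivatives, so they belong to the algebra $H^{s-1}$. This scalar is also the divergence of an $L^2$ field, since the rows of a cofactor matrix of a gradient are divergence free. Hence all terms of \eqref{p} are bounded multilinear maps into ${\bf H}^s$, and a Neumann series gives $\bp$.

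By \eqref{p}, $\cof\nabla Y:\nabla\bp=J(S)+2\det S$, whereas $\cof\nabla Y:S=\tr S+2J(S)+3\det S$. So $\cof\nabla Y:\nabla(\xi-\bp)=\det\nabla Y-1$, which is the first equation in \eqref{field}. Also, $\nabla Y^T(\xi-\bp)=\xi-\bp-S^T\bp+\frac12\nabla|\xi|^2$ is a gradient, which is the second one.
\end{proof}

Let $\Omega\in H^s$ be axisymmetric, even in $x_3$ and compactly supported. We look for characteristics of the form
\begin{equation}\label{X}
X(t,x)=R_{\omega t/m}\,Y\big(R_{-\varkappa(x)t/m}\,x\big),\qquad \varkappa=\omega-m\Omega .
\end{equation}
The map $x\mapsto R_{-\varkappa(x)t/m}x$ preserves volume. Therefore $X(t,\cdot)$ carries the uniform density to $n_*$ rotated by $R_{\omega t/m}$. Up to the rotations in \eqref{X}, the velocity is $V=(\Omega\sK-\varkappa D)Y$ and the acceleration is $(\Omega\sK-\varkappa D)V$. We thus obtain a rotating wave, with initial velocity $V\circ Y^{-1}$, as soon as
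\begin{equation}\label{R}
\mathcal R:=(\Omega\sK-\varkappa D)^2Y+\xi-\bp(\xi)=0 .
\end{equation}
If $\xi,D^2\xi\in{\bf H}^s$, then $\mathcal R\in{\bf H}^s$, so there is no loss of derivatives.

The circulation along the image under $Y$ of a circle about the axis equals $2\pi\Gamma$, where
\begin{equation}\label{Gamma}
\begin{split}
\Gamma&=\langle V\cdot(\sK+mD)Y\rangle\\
&=\Omega\langle|\sK Y|^2\rangle+(m\Omega-\varkappa)\langle D\xi\cdot\sK\xi\rangle-m\varkappa\langle|D\xi|^2\rangle .
\end{split}
\end{equation}
The next lemma shows that a part of \eqref{R} can be replaced by a condition on $\Gamma$.

\begin{lem}\label{Lmean}
Let $\xi$ be small. If $\mathcal R=\Pi_0\mathbb P\mathcal R$ and $\Gamma\nabla\Omega$ is a gradient, then $\mathcal R=0$.
\end{lem}

\begin{proof}
Write $\bE_*=-\nabla\Phi_*$ and $\Lambda=\langle\frac12|V|^2+\Phi_*\circ Y\rangle$. For $\partial=\partial_r$ or $\partial_{x_3}$ we have
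$\partial V=(\Omega\sK-\varkappa D)\partial Y+\partial\Omega\,(\sK+mD)Y$.
Both $\sK$ and $D$ are skew-symmetric under the average, so
$$
\partial\Lambda=-\langle\mathcal R\cdot\partial Y\rangle+\Gamma\,\partial\Omega .
$$
The fields $\mathcal R$ and $\Pi_0Y$ are axisymmetric. By the reflection symmetry they have no azimuthal component. Hence $(\nabla\Pi_0Y)^T\mathcal R=\Gamma\nabla\Omega-\nabla\Lambda$. This is a gradient in $L^2$, so it is orthogonal to the solenoidal field $\mathcal R$. Since $|\nabla\Pi_0\xi|<1$, we get $\mathcal R=0$.
\end{proof}

\section{Equations for small oscillations}\label{S3}

Fix constants $a_\infty,\tau_0,\rho_*>0$ and a function $h\in C_c^\infty(\mathbb R)$ that vanishes on $(-\infty,\tau_0]$. They will be chosen later. Put
$$
y=(r-m,x_3),\qquad \rho=|y|,\qquad \lambda=r/m,\qquad \mathcal T=\{\rho<\rho_*\}.
$$
We take $m>2\rho_*$ so large that $|1-\lambda^2|\sup|h'|<\frac12$ in the solid torus $\mathcal T$.

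Let $\mathcal X^s$ be the space of pairs $\bg=(g,w)$, where $g$ is a function of $y$ times $\cos m\theta$, $w$ is a function of $y$ times $\cos2m\theta$, and both are even in $x_3$. The norm is $\|(\nabla g,\nabla w)\|_{H^s}$. The scalar product of $\mathcal X^0$ is denoted by $(\cdot,\cdot)$.

With $\Pi^\perp=1-\Pi_1\mathbb Q-\Pi_0\mathbb P$ we set
\begin{equation}\label{ans}
\xi=\eps\nabla g+\eps^2\zeta,\qquad \zeta=\Pi^\perp\zeta,\qquad \zeta,D^2\zeta\in{\bf H}^s,\qquad \omega=1-\tfrac12\eps^2a_\infty .
\end{equation}
We put $\Omega=0$ outside $\mathcal T$. Inside $\mathcal T$ we require
\begin{equation}\label{tau}
\Omega=\frac{\eps^2}{2m}\,h(\tau),\qquad \Gamma=\frac{\eps^2m}{2}\,\big(h(\tau)-\tau\big).
\end{equation}
By \eqref{Gamma}, the second relation is a pointwise equation for an axisymmetric function $\tau$. After division by $\eps^2$ it is smooth in $\eps$, and for $\eps=0$ it reads
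\begin{equation}\label{tau0}
\tau=I[g]+(1-\lambda^2)h(\tau),\qquad I[g]=2\big\langle|\nabla g|^2+m^{-1}D\nabla g\cdot\sK\nabla g\big\rangle .
\end{equation}
So for small $\eps$ it determines $\tau\in H^s(\mathcal T)$ as a smooth function of $(\eps,g,\zeta)$.

We only consider $g$ with $I[g]<\tau_0$ for $\rho_*-1\le\rho\le\rho_*$. Then $h(\tau)=0$ near $\partial\mathcal T$, and we extend $h(\tau)$ by zero. Thus $\Omega\in H^s$. Moreover, $\Gamma\nabla\Omega$ is the gradient of $\frac14\eps^4\int_0^\tau(h(u)-u)h'(u)\,du$, as Lemma~\ref{Lmean} requires.

Define $\mathcal G=(\mathcal G^1,\mathcal G^2)$, with $\tau$ taken from \eqref{tau0}, by
\begin{equation}\label{G}
\begin{split}
\tfrac14\Delta\mathcal G^1&=\Div\Big(\big(a_\infty+h(\tau)\big)\nabla g-\frac{h(\tau)}m\sK D\nabla g\Big)
+\Pi_1\big(\tfrac43[g,w]-2\det\nabla^2g\big),\\
\tfrac3{16}\Delta\mathcal G^2&=\Pi_2J(\nabla^2g)-\Delta w .
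\end{split}
\end{equation}
As in Lemma \ref{Lfield}, $\mathcal G$ is a smooth map into $\mathcal X^s$.

\begin{lem}\label{Lred}
The maps $\eps^{-2}\Pi^\perp\mathcal R$ and $\eps^{-3}\Pi_1\mathbb Q\mathcal R$ extend smoothly to $\eps=0$. For $\eps=0$ the first one is an invertible affine function of $\zeta$. At its zero, the second one equals $\frac14\nabla\mathcal G^1(g,w)$, where $w$ is determined by $\mathcal G^2=0$.
\end{lem}

\begin{proof}
Let $\Delta w_j=\Pi_jJ(\nabla^2g)$. Only $j=0,2$ occur. From \eqref{p},
$$
\bp=\eps^2\big(\mathbb P\zeta+\nabla w_0+\nabla w_2\big)+\eps^3\bp_3+O(\eps^4).
$$
Therefore $\mathcal R=\eps^2\big((D^2+\mathbb Q)\zeta-\nabla w_0-\nabla w_2\big)+O(\eps^3)$, and the coefficient of $\eps^2$ lies in the range of $\Pi^\perp$. On this range $D^2+\mathbb Q$ has the eigenvalues $1-j^2$, $j\ne1$, and $-j^2$, $j\ne0$. So it is invertible, and the zero is $\zeta=\nabla(w_0-\frac13w_2)$. For this $\zeta$, equation \eqref{p} gives
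$$
\Div\bp_3=[g,w_0-\tfrac13w_2]+2\det\nabla^2g-[g,w_0+w_2]=2\det\nabla^2g-\tfrac43[g,w_2].
$$
Since $\varkappa=1-\frac12\eps^2(a_\infty+h(\tau))$, the other cubic terms of $\mathcal R$ are $(a_\infty+h(\tau))\nabla g$ and $-m^{-1}h(\tau)\sK D\nabla g$.
\end{proof}

The map $\mathcal G$ is the gradient in $\mathcal X^0$ of the functional
$$
\mathcal A_m=\int\Big(2a_\infty|\nabla g|^2+\mathcal M(\lambda,I[g])+2g\det\nabla^2g-\tfrac83|\nabla w|^2-\tfrac{16}3wJ(\nabla^2g)\Big)dx,
$$
where $\mathcal M=0$ outside $\mathcal T$, and in $\mathcal T$
$$
\mathcal M(\lambda,I)=\int_0^\tau h(u)\,du+h(\tau)(I-\tau)+\tfrac12(1-\lambda^2)h(\tau)^2 .
$$
Indeed, by \eqref{tau0} this expression is stationary in $\tau$, so that
\begin{equation}\label{M}
\partial_I\mathcal M=h(\tau),\qquad \partial_\lambda\mathcal M=-\lambda h(\tau)^2 .
\end{equation}

\begin{remark}
The coefficients in \eqref{G} can be checked on affine oscillations. Replace $m\theta$ by $t$, and take $h=0$ and $g=\frac12|x|^2\cos t$. Then $\mathcal G=0$ gives $a_\infty=-\frac16$, that is, $\omega=1+\eps^2/12$. This agrees with the period found in \cite[Lemma 4]{R} for $\bd=3$.
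\end{remark}

\section{A straight column}\label{S4}

As $m\to\infty$, the torus $\mathcal T$ turns into a straight column with an axial coordinate $x'$. Take $g=f(y)\cos kx'$ and $w=-\frac12W(y)\cos2kx'$. We average the integrand of $\mathcal A_m$ over $x'$, with $\lambda=1$ and $1/m=0$, and integrate by parts in $y$. The result is
\begin{multline*}
\mathcal A^k(f,W)=\int_{\mathbb R^2}\Big(\mathcal H\big(k^2f^2+|\nabla f|^2\big)-\tfrac12k^2f^2\det\nabla^2f\\
+\tfrac23WQ_k-\tfrac13\big(4k^2W^2+|\nabla W|^2\big)\Big)dy,
\end{multline*}
where
$$
\mathcal H(I)=a_\infty I+\int_0^Ih(u)\,du,\qquad Q_k=\det\nabla^2f+k^2\big(|\nabla f|^2-f\Delta f\big).
$$
Write $I=f^2+|\nabla f|^2$, $a=a_\infty+h(I)$ and $Q=Q_1$. The critical points of $\mathcal A^1$ solve
\begin{equation}\label{col}
(4-\Delta)W=Q,\qquad \Div(a\nabla f)-af=\mathcal N,
\end{equation}
where
\begin{multline*}
\mathcal N=\tfrac13\big([f,W]-4W\Delta f-f\Delta W-4\nabla f\cdot\nabla W\big)\\
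-\tfrac32f\det\nabla^2f-\tfrac12\nabla f\cdot(\cof\nabla^2f)\nabla f .
\end{multline*}

The force that contracts a bent column is its tension
\begin{equation}\label{T}
T=\int\big(3\mathcal H(I)-\tfrac12aI-h(I)^2\big)\,dy .
\end{equation}
For an exponentially decaying solution of \eqref{col} we have
\begin{equation}\label{T2}
T=\mathcal A^1-\partial_k\mathcal A^k\big|_{k=1}-\int h(I)^2\,dy .
\end{equation}
To see this, write $\mathcal A^1=P+P_1$ with $P=\int\mathcal H(I)\,dy$. The substitution $(f,W,k)\mapsto(cf(y/c),W(y/c),k/c)$ multiplies $P$ by $c^2$ and preserves $P_1$. Hence $-\partial_k\mathcal A^k=2P$. The substitution $(f,W)\mapsto(cf,c^2W)$ gives $\int aI\,dy+2P_1=0$, and \eqref{T2} follows.

\begin{prop}\label{Pcol}
There exist $\tau_0>0$ and a family $(a_\infty,h,f,W)$, depending on a parameter $L\in[L_0,L_1]$, with the following properties.
\begin{itemize}
\item[(i)] $a_\infty>0$, $h\in C_c^\infty(\mathbb R)$ vanishes on $(-\infty,\tau_0]$, and $(f,W)$ is a smooth radial solution of \eqref{col} whose derivatives of all orders are $O(e^{-\rho/2})$. All these objects are continuous in $L$ in the corresponding norms.
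\item[(ii)] The linearization of \eqref{col} is a uniformly elliptic system. Its kernel in $H^1\times H^1$ is spanned by $\partial_{y_1}(f,W)$ and $\partial_{y_2}(f,W)$.
\item[(iii)] $T(L_0)>0>T(L_1)$.
\end{itemize}
\end{prop}

The proof occupies this section and the next one. We prescribe $f$ and solve \eqref{col} for $W$ and $a$.

Let $\chi$ be a smooth nondecreasing function, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Let $\nu_0$ be smooth and nondecreasing, with $\nu_0(u)=u$ for $u\le0.9$ and $\nu_0(u)=1$ for $u\ge2$. For the modified Bessel function $K_0$, the function $\nu_K=-K_0'/K_0=1+\frac1{2\rho}+O(\rho^{-2})$ satisfies $\nu_K^2=1+\nu_K'+\nu_K/\rho$. For small $\delta>0$ and $L\ge2/\delta$ put
$$
f(\rho)=\exp\Big(-\int_0^\rho\nu\Big),\qquad \nu(\rho)=\nu_0(\delta\rho)+\chi(\rho/L)\big(\nu_K(\rho)-1\big).
$$
Then $0\le\nu\le1+\delta$ and $|\partial^jf|\le C_jf$. Unless stated otherwise, constants do not depend on $\delta$ and $L$.

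We write $\sigma=\delta^2\rho^2$ and $z=\sqrt\delta\,y$, and call the disc $\delta\rho\le0.8$ the core. In the core $f=e^{-|z|^2/2}$.

\begin{lem}\label{LW}
Let $W=(4-\Delta)^{-1}Q$. Then $|\partial^jW|\le C_jf^{1.9}$ everywhere. In the core,
\begin{equation}\label{Wcore}
W=\delta f^2\Big(\frac{2-\sigma}{4(1-\sigma)}+O(\delta)\Big),
\end{equation}
and $\mathcal N=-f^3F(\sigma)$, where
\begin{equation}\label{F}
F=\delta\,\frac{2\sigma(1+\sigma)}{3(1-\sigma)}+\delta^2F_1(\sigma),\qquad F_1=O(1),\qquad F_1(0)=-\tfrac12+O(\delta).
\end{equation}
The bounds on the remainders hold together with all their derivatives in $\sigma$.
\end{lem}

\begin{proof}
The kernel of $(4-\Delta)^{-1}$ is $G(y)=\frac1{2\pi}K_0(2|y|)$. The first bound follows from $|\partial^jQ|\le C_jf^2$ and $f^{1.9}(y-y')\le f^{1.9}(y)e^{1.95|y'|}$.

For the pure Gaussian, $Q=\delta(2+\delta-\sigma)e^{-\delta\rho^2}$. The true $Q$ differs from it by $O(e^{-0.81/\delta})$ with all derivatives, while $f^2\ge e^{-0.64/\delta}$ in the core. So up to an exponentially small error, with $v=\delta y$,
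$$
\frac{W}{\delta f^2}=\int G(y')\,e^{2v\cdot y'-\delta|y'|^2}\big(2+\delta-|v-\delta y'|^2\big)\,dy' .
$$
The right-hand side is radial in $v$ and smooth for $|v|<1$, $\delta\ge0$. For $\delta=0$ it equals $\mathsf w=(2-\sigma)/(4-4\sigma)$, which proves \eqref{Wcore}.

In the core $f'/\rho=-\delta f$ and $f''=(\sigma-\delta)f$. Substitution gives
$$
\mathcal N=\delta f^3\Big(\mathsf w\,\big(4\delta-\tfrac{16}3\sigma\big)+2\sigma-\tfrac32\delta+O\big(\delta(\sigma+\delta)\big)\Big),
$$
which is \eqref{F}.
\end{proof}

The second equation in \eqref{col} is now a linear equation for $a(\rho)$:
\begin{equation}\label{aode}
\nu a'+\big(1+\nu'+\nu/\rho-\nu^2\big)a=-\mathcal N/f .
\end{equation}

\begin{lem}\label{La}
For small $\delta$, equation \eqref{aode} has a smooth radial solution with a limit $a_\infty>0$ at infinity. It has the form $a=a_\infty+h(I)$, with $h$ smooth on $(0,1]$, and the following holds.
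\begin{itemize}
\item[(a)] In the core, $a\ge-C\delta^2f^2$ and $h'\ge-C\delta^2$. For $\delta\rho\le\frac12$ we have $|a|\le C\delta(\sigma+\delta)f^2$. As $\delta\to0$, locally uniformly in $z$,
$$
\delta^{-2}f^{-2}a\to\tfrac23|z|^2-\tfrac12,\qquad \delta^{-2}h'\to\tfrac23|z|^2-\tfrac76 .
$$
\item[(b)] Outside the core, $a\ge e^{1/(20\delta)}f^{1.9}$ and $Ih'\ge-C\delta a$. For $\delta\rho\ge\frac12$ we have $0<a\le Ce^{-1/(4\delta)}$.
\item[(c)] For $\rho\ge2/\delta$, the product $a(\rho)\min(\rho,L)$ lies between two positive constants that depend only on $\delta$. For $\rho\ge2L$ we have $|\partial^j(a-a_\infty)|\le C_jf^{1.9}$.
\end{itemize}
\end{lem}

\begin{proof}
In the core put $a=f^2\alpha(\sigma)$. Then \eqref{aode} becomes
\begin{equation}\label{alpha}
2\delta\sigma\alpha_\sigma+(1+2\delta-3\sigma)\alpha=F,
\end{equation}
which has the smooth solution
$$
\alpha(\sigma)=\frac1{2\delta}\int_0^1u^{1/(2\delta)}e^{3\sigma(1-u)/(2\delta)}F(\sigma u)\,du .
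$$
We continue it by \eqref{aode}. Since $I'=-2\nu f^2(1+\nu^2-\nu')$, the function $I$ decreases from $1$ to $0$, and $I_\sigma\neq0$ at the origin. So $a$ is a smooth function of $I\in(0,1]$.

In the core $a'=-2\nu f^2\beta$ and $h'=\beta/(1+\sigma-\delta)$, where $\beta=\alpha-\delta\alpha_\sigma$. Put $\kappa=1+2\delta-\sigma$. Equation \eqref{alpha} says that $\kappa\alpha=F+2\sigma\beta$. Differentiating \eqref{alpha} and using this relation, we find
$$
2\delta\sigma\beta_\sigma+\big(1+4\delta-3\sigma+2\delta\sigma/\kappa\big)\beta=F-\delta F_\sigma-\delta F/\kappa .
$$
Thus both $\alpha$ and $\beta$ solve equations of the form
$$
2\delta\sigma u_\sigma+\big(1-3\sigma+O(\delta)\big)u=\widetilde F,\qquad c\delta\sigma-C\delta^2\le\widetilde F\le C\delta(\sigma+\delta).
$$
Bounded solutions obey the comparison principle, because the integrating factor vanishes at $\sigma=0$. The function $\frac12c\delta\sigma-2C\delta^2$ is a subsolution in the whole core, so it bounds $\alpha$ and $\beta$ from below. For $\sigma\le\frac14$ the coefficient of $u$ exceeds $\frac15$, and comparison gives $|u|\le C\delta(\sigma+\delta)$. For bounded $z$ we have $\widetilde F=\delta^2(\frac23|z|^2-c_0)+O(\delta^3)$, with $c_0=\frac12$ for $\alpha$ and $c_0=\frac76$ for $\beta$. Comparison gives the same expansion for $u$. This proves (a).

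For $\sigma\ge\frac13$ we have $F>0$, and $\alpha(\frac13)\ge c\delta$. Integrating \eqref{alpha}, we get
$$
\alpha(0.64)\ge c\delta\exp\frac{0.92-\ln1.92}{2\delta}\ge e^{0.13/\delta}.
$$
On the boundary of the core $f^{0.1}=e^{-0.032/\delta}$, so there $af^{-1.9}\ge e^{1/(20\delta)}$. As long as this inequality persists, \eqref{aode} and Lemma \ref{LW} give
\begin{equation}\label{loga}
\frac{a'}a=-\frac{1+\nu'+\nu/\rho-\nu^2}{\nu}+O\Big(\frac{f^{1.9}}a\Big).
\end{equation}
Since $\nu\ge0.8$, this implies $(\ln(af^{-1.9}))'\ge1.52-0.45-o(1)\ge1$. Hence the inequality holds everywhere outside the core, and the last term in \eqref{loga} is exponentially small in $L^1\cap L^\infty$.

The numerator of the first term in \eqref{loga} is nonnegative for $\rho\le2/\delta$. It equals $1/\rho$ on $[2/\delta,L]$, is $O(1/L)$ on $[L,2L]$, and vanishes for $\rho\ge2L$. This gives (c), $a_\infty>0$ and $a'\le C\delta a$. The last inequality yields $Ih'\ge-C\delta a$. Finally, $a$ decreases for $\frac12\le\delta\rho\le0.8$, where $\beta>0$. So the upper bound in (b) follows from (a) and \eqref{loga}.
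\end{proof}

\begin{lem}\label{LT}
For small $\delta$, the tension \eqref{T} is positive for $L=2/\delta$ and tends to $-\infty$ as $L\to\infty$.
\end{lem}

\begin{proof}
Integration by parts gives
$$
T=\int a\big(-\tfrac32\rho I'-\tfrac12I\big)\,dy-\int(a-a_\infty)^2\,dy .
$$
By Lemma \ref{La} and dominated convergence, the first integral equals
$$
\pi\delta\int_0^\infty e^{-2u}\big(\tfrac23u-\tfrac12\big)\big(3u-\tfrac12\big)\,du+o(\delta)=\frac{\pi\delta}6+o(\delta),
$$
uniformly in $L$. For $L=2/\delta$ the second integral is $O(\delta^3)$. For fixed $\delta$ and $L\to\infty$ it is at least $c_\delta\ln L$, by Lemma \ref{La}(c).
\end{proof}

\section{Linearization and the Hermite functions}\label{S5}

Let $(\varphi,Z)$ be a variation of $(f,W)$, and let $(\rho,\vartheta)$ be the polar coordinates of $y$. The variation of $Q$ is
$$
q(\varphi)=[f,\varphi]-f\Delta\varphi-\varphi\Delta f+2\nabla f\cdot\nabla\varphi .
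$$
We integrate by parts, using $\int u\det\nabla^2\varphi=-\frac12\int\nabla\varphi\cdot(\cof\nabla^2u)\nabla\varphi$. The quadratic part of $\mathcal A^1$ becomes
$$
\int\Big(\mathfrak b(\varphi)+\tfrac23Zq(\varphi)-\tfrac13\big(4Z^2+|\nabla Z|^2\big)\Big)dy,
$$
where
\begin{gather*}
\mathfrak b(\varphi)=A_1\varphi_\rho^2+A_2\rho^{-2}\varphi_\vartheta^2+A_0\varphi^2+2h'\,(f\varphi+f'\varphi_\rho)^2,\\
A_1=a+\frac43W-\frac{W'}{3\rho}+\frac{3ff'}{2\rho},\qquad
A_0=a-\frac13\Delta W-\frac{3f'f''}{2\rho},\\
A_2=a+\frac43W-\frac13W''+\frac32ff''+\frac12f'^2 .
\end{gather*}
Eliminating $Z=(4-\Delta)^{-1}q$, we identify the kernel of the linearized system with the kernel in $H^1$ of the form
$$
\mathcal B(\varphi)=\int\Big(\tfrac13\,q\,(4-\Delta)^{-1}q+\mathfrak b(\varphi)\Big)dy .
$$
Lemmas \ref{LW} and \ref{La} give, outside the core,
\begin{equation}\label{bout}
\mathfrak b\ge\tfrac12a(\varphi^2+|\nabla\varphi|^2)\ge f^2(\varphi^2+|\nabla\varphi|^2),
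\end{equation}
and in the core
\begin{equation}\label{bin}
\mathfrak b\ge f^2\big(2\delta^2\varphi_\vartheta^2-C\delta|\nabla\varphi|^2-C\delta(\sigma+\delta)\varphi^2\big).
\end{equation}

\begin{lem}\label{Lker}
For small $\delta$ and all $L\ge2/\delta$, the column of Section \ref{S4} has property {\rm(ii)} of Proposition \ref{Pcol}.
\end{lem}

\begin{proof}
1. On a unit vector $e$, the principal symbol of the linearized system is, up to constant factors,
\begin{equation}\label{symb}
\begin{pmatrix}A&B/3\\ B/3&-1/3\end{pmatrix},\qquad B=f-e\cdot(\cof\nabla^2f)e,
\end{equation}
where $A$ is the value of $\mathfrak b$ for $\varphi=0$, $\nabla\varphi=e$. Ellipticity means that $A+B^2/3\ne0$. Outside the core $A\ge a/2$, and $a\to a_\infty>0$. In the core $B\ge0.36f$ and $A\ge-C\delta f^2$. So $A+B^2/3$ has a positive lower bound.

2. The kernel contains $\partial_{y_1}f$ and $\partial_{y_2}f$. We derive an estimate for an arbitrary element $\varphi\neq0$ of it.

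Let $\sd=\nabla+2\delta y$. The operator $\sd^*\cdot\sd=-\Delta+4\sigma-4\delta$ has an orthonormal basis of Hermite functions $\psi_{N\ell}$, where $|\ell|\le N$ and $N-\ell$ is even. They have the eigenvalues $4\delta N$ and the angular dependence $e^{i\ell\vartheta}$, and
$$
\sd\cdot\sd\,\psi_{N\ell}=\pm4\delta\sqrt{N^2-\ell^2}\,\psi_{N-2,\ell}.
$$
Take a cutoff $\chi_1(\delta\rho)$, equal to $1$ in the core and supported in $\delta\rho<0.9$. Put
$$
\psi=\chi_1f\varphi=\sum c_{N\ell}\psi_{N\ell},\qquad \mathcal O=\int_{\delta\rho>0.8}f^2(\varphi^2+|\nabla\varphi|^2)\,dy .
$$
In the core $f\nabla\varphi=\sd\psi-\delta y\psi$. Also, $4\|\delta y\psi\|^2\le\|\sd\psi\|^2+4\delta\|\psi\|^2$ in $L^2$. Hence $\mathcal B(\varphi)=0$, \eqref{bout} and \eqref{bin} imply
\begin{equation}\label{e1}
\|q\|_{H^{-1}}^2+\delta^2\|\psi_\vartheta\|^2+\mathcal O\le C\delta\|\sd\psi\|^2+C\delta^2\|\psi\|^2\le C\delta^2\sum(N+1)|c_{N\ell}|^2 .
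\end{equation}

Where $f$ is Gaussian, a direct computation gives
\begin{equation}\label{qcore}
q(\varphi)=\big(-(1+\delta)\,\sd\cdot\sd+\delta^2\partial_\vartheta^2+3\delta^2y\cdot\sd+2\delta(2+\delta-\sigma)\big)(f\varphi).
\end{equation}
Multiply this by $\chi_1$. The commutators with $\chi_1$ are bounded in $L^2$ by $C\mathcal O^{1/2}$. Since $|\delta y|\le1$ on the support of $\psi$, we have $\|\delta^2\psi_{\vartheta\vartheta}\|_{H^{-1}}\le\delta\|\psi_\vartheta\|$. Therefore $\|\sd\cdot\sd\psi\|_{H^{-1}}^2$ is also bounded by the right-hand side of \eqref{e1}.

On the other hand, $1-\Delta\le2+\sd^*\cdot\sd$, and the inverse operators satisfy the opposite inequality. Hence
$$
\|\sd\cdot\sd\psi\|_{H^{-1}}^2\ge c\,\delta^2\sum\frac{N^2-\ell^2}{1+\delta N}|c_{N\ell}|^2 .
$$
Adding $\delta^2\|\psi_\vartheta\|^2=\delta^2\sum\ell^2|c_{N\ell}|^2$, we get
$$
\sum\frac{N^2}{1+\delta N}|c_{N\ell}|^2\le C\sum(N+1)|c_{N\ell}|^2 .
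$$
For small $\delta$, the terms on the right with $N$ above a fixed number are absorbed by the left-hand side. Together with \eqref{e1}, this gives
\begin{equation}\label{e2}
\sum(N+1)|c_{N\ell}|^2+\delta^{-2}\big(\|q\|_{H^{-1}}^2+\mathcal O\big)\le C\|\psi\|^2 .
\end{equation}
In particular, $\psi\ne0$.

3. Suppose that the kernel has dimension at least $3$ along a sequence $\delta\to0$, with arbitrary $L\geq 2/\delta$. Choose $\varphi$ in the kernel with $c_{1,\pm1}=0$ and $\|\psi\|=1$. By \eqref{e2}, a subsequence of the functions $\delta^{-1/2}\psi(z/\sqrt\delta)$ converges strongly in $L^2$ and weakly in $H^1$. Write the limit as $e^{-|z|^2}\eta(z)$. It is not zero and has no component with $N=1$.

Test the equation for $\varphi$ with $\widetilde\varphi=\sqrt\delta\,f\,\widetilde\eta(z)$, where $\widetilde\eta\in C_c^\infty$, and divide by $\delta^2$. We have $\|(4-\Delta)^{-1}q(\widetilde\varphi)-\frac14q(\widetilde\varphi)\|_{H^1}=O(\delta^2)$, and $\|q(\varphi)\|_{H^{-1}}=O(\delta)$ by \eqref{e2}. So in the limit $(4-\Delta)^{-1}$ may be replaced by $\frac14$. By \eqref{Wcore} and Lemma \ref{La}(a),
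$$
\frac{A_1}{\delta f^2}\to-\frac56,\qquad \frac{A_2}{\delta f^2}\to2|z|^2-\frac56,\qquad \frac{A_0+2h'f^2}{\delta^2f^2}\to\frac{17}6|z|^2-\frac{11}3 .
$$
In view of \eqref{qcore}, $\eta$ solves in the sense of distributions the Euler-Lagrange equation of the form
\begin{multline*}
\int e^{-2|z|^2}\Big(\tfrac1{12}(4\eta-\Delta\eta)^2-\tfrac56|\nabla\eta-z\eta|^2+2\eta_\vartheta^2+\big(\tfrac{17}6|z|^2-\tfrac{11}3\big)\eta^2\Big)dz\\
=\int e^{-2|z|^2}\Big(\tfrac1{12}(\Delta\eta)^2-\tfrac16|\nabla\eta|^2+2\eta_\vartheta^2-\tfrac43\eta^2\Big)dz .
\end{multline*}
Written for $e^{-|z|^2}\eta\in L^2$, this equation has polynomial coefficients, so we may test it with Hermite functions. The form is diagonal in this basis, with the eigenvalues
$$
\tfrac43(N^2-\ell^2)-\tfrac23N+2\ell^2-\tfrac43=\tfrac23\big(2N^2+\ell^2-N-2\big).
$$
They vanish only for $N=|\ell|=1$. Hence $\eta=0$, a contradiction.
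\end{proof}

From now on we use the interior Schauder and $L^2$ estimates for second order systems with an invertible principal symbol \cite{DN}, \cite[Ch.~6]{Mo}. For a system $\mathsf Pu$ with smooth coefficients, balls $B\Subset B'$ and $j\ge0$, the latter read
\begin{equation}\label{int}
\|u\|_{H^{j+1}(B)}\le C\big(\|\mathsf Pu\|_{H^{j-1}(B')}+\|u\|_{L^2(B')}\big).
\end{equation}

\begin{proof}[Proof of Proposition \ref{Pcol}]
Fix a small $\delta$, put $L_0=2/\delta$, and choose $L_1$ by Lemma \ref{LT}. It remains to make $h$ vanish near $I=0$.

Extend $h$ to $I>1$, with bounded support, by a fixed continuous linear extension operator. Put $h_0=h$ and $h_\varsigma(I)=\chi(I/\varsigma)h(I)$ for $\varsigma>0$. The function $h$ enters \eqref{col} through the map $u\mapsto h(|u|^2)u$, where $u=(f,\nabla f)$. By Lemma \ref{La}(c), $|h^{(j)}(I)|\le C_{j,\delta}I^{0.95-j}$ for $L\in[L_0,L_1]$. So the corresponding map for $h_\varsigma$ is continuous in $(\varsigma,L)\in[0,1]\times[L_0,L_1]$ with values in $C^{2,3/4}$.

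Consequently, \eqref{col} defines a $C^1$ map from the radial pairs in $C^{2,1/2}$ to the radial pairs in $C^{0,1/2}$, both taken with the weight $\exp(\frac12\sqrt{1+\rho^2})$. This map and its derivative are continuous in the parameters.

At our solution the derivative is elliptic, and at infinity it tends to the pair of invertible operators $a_\infty(1-\Delta)$ and $4-\Delta$. Hence it is a Fredholm operator. The deformation $A\mapsto(1-u)A+ua_\infty$, $B\mapsto\sqrt{1-u}\,B$, $0\le u\le1$, in \eqref{symb} preserves ellipticity, so the index is zero. By Lemma \ref{Lker} there is no radial kernel.

The implicit function theorem now gives solutions for small $\varsigma>0$. They are continuous in $L$ and converge to the original ones as $\varsigma\to0$, uniformly in $L$. For $\varsigma>0$ the Schauder estimates make them smooth, with the decay and the continuity stated in (i). Ellipticity and the signs of $T$ persist. The dimension of the kernel cannot increase, and the kernel still contains the translations. We fix a small $\varsigma$ and set $\tau_0=\varsigma$.
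\end{proof}

\section{Proof of the main theorem}

1. The plan is to bend the column into a ring of large radius $m$ and then to pass from $\eps=0$ to small $\eps$. The only obstruction comes from the translation in $y_1$, and it is proportional to the tension. We carry it along as a multiplier $\mu$ and remove it at the end by the choice of $L$.

Take the family from Proposition \ref{Pcol}. Fix $\rho_*$ such that $I<\tau_0/2$ for $\rho\ge\rho_*-1$ and all $L$. In Steps 2--4 the constants do not depend on $m$ and $L$.

\medskip
2. Put $(f_m,W_m)=(1-\chi(\rho/\sqrt m))(f,W)$ and
$$
\bg_m=\big(f_m\cos m\theta,\,-\tfrac12W_m\cos2m\theta\big),\qquad \bt_m=\partial_r\bg_m,\qquad \sL_m=\mathcal G'(\bg_m).
$$
The norm of $\bt_m$ in $\mathcal X^0$ is of order $\sqrt m$. Let $\be_m=(\gamma_m,0)$, where $\gamma_m$ is the first component of $\bt_m$ normalized by $\|\be_m\|_{\mathcal X^0}=1$. Then $(\be_m,\bt_m)\ge c\sqrt m$.

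We write derivatives in the cylindrical frame, using $m/r=1/\lambda$ and $1/r=1/(m\lambda)$, and integrate over $\theta$. This gives
$$
\mathcal A_m=2\pi m\int\mathcal L\big(\lambda,m^{-1},\dots\big)\,dy,\qquad \lambda=1+y_1/m .
$$
Here $\mathcal L$ is smooth, and the dots stand for the two amplitudes and their derivatives up to order two. For a constant $\lambda$, the integral $\int\mathcal L(\lambda,0,\dots)\,dy$ equals $\lambda\mathcal A^{1/\lambda}$ with $\mathcal H(I)$ replaced by $a_\infty I+\mathcal M(\lambda,I)$.

Hence the Euler-Lagrange equations of $\mathcal A_m$ reduce to \eqref{col} for $\lambda=1$, $m^{-1}=0$. The residuals of $\bg_m$ in these equations, and of $\bt_m$ in their linearization, are $O(m^{-1}e^{-\rho/4})$ with all derivatives, and they are supported in $\rho\le2\sqrt m$. There the volume element is of order $m\,dy\,d\theta$, and the norm of $\mathcal X^0$ controls the $L^2$ norm. Therefore
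\begin{equation}\label{res}
\|\mathcal G(\bg_m)\|_{\mathcal X^s}+\|\sL_m\bt_m\|_{\mathcal X^0}\le Cm^{-1/2}.
\end{equation}
A shift of the amplitudes in $y_1$ is equivalent to the opposite shift of $m\lambda$. So by \eqref{M} and \eqref{T2},
\begin{equation}\label{force}
(\mathcal G(\bg_m),\bt_m)=-2\pi\int\partial_\lambda\mathcal L\,dy=-2\pi T(L)+o(1),\qquad m\to\infty .
\end{equation}

\medskip
3. We claim that for large $m$ the map
\begin{equation}\label{bord}
(\bu,\mu)\mapsto\big(\sL_m\bu-\mu\be_m,\ (\bu,\be_m)\big)
\end{equation}
is an isomorphism of $\mathcal X^s\times\mathbb R$ with a uniformly bounded inverse.

Let $\sL_\infty={\rm diag}(4a_\infty,-\frac{16}3)$. After integration by parts, the bilinear form of $\sL_m-\sL_\infty$ contains only first derivatives of its arguments. Its coefficients are $O(e^{-\rho/2})$ with all derivatives. In particular,
\begin{equation}\label{far}
\|(\sL_m-\sL_\infty)\bu\|_{\mathcal X^0}\le C\|e^{-\rho/2}\nabla\bu\|_{L^2}.
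\end{equation}

We first prove that \eqref{bord} is uniformly bounded below on $\mathcal X^0\times\mathbb R$. If not, there are sequences $m\to\infty$ and $L\to L_*$, and unit vectors $(\bu_m,\mu_m)$ whose images tend to zero. Pairing the first component of the image with $m^{-1/2}\bt_m$ and using \eqref{res}, we get $\mu_m\to0$. Thus $\sL_m\bu_m\to0$.

The amplitudes of $\sqrt m\,\bu_m$ are bounded in $H^1$ on every disc of the $y$-plane, with a bound independent of the disc for large $m$. A weak limit belongs to $H^1(\mathbb R^2)$, is even in $y_2$, and solves the linearization of \eqref{col}. By Proposition \ref{Pcol}(ii) it is a multiple of $\partial_{y_1}(f,W)$. Since $(\bu_m,\be_m)\to0$, it is zero. By Rellich's theorem and \eqref{int} with $j=0$, the amplitudes tend to zero strongly in $H^1_{loc}$. Then \eqref{far} gives $\sL_\infty\bu_m\to0$, a contradiction.

Up to the sign of its second component, \eqref{bord} is a bounded symmetric operator on $\mathcal X^0\times\mathbb R$. Being bounded below, it is invertible.

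To pass to $\mathcal X^s$, split the coefficients of $\sL_m-\sL_\infty$ by a cutoff at a large fixed value of $\rho$. We obtain $\sL_m=\sL_\infty+\sL^{\rm near}+\sL^{\rm far}$, where $\sL^{\rm far}$ is so small that $\sL_\infty+\sL^{\rm far}$ is invertible on $\mathcal X^0$ and on $\mathcal X^s$. By \eqref{int} with $j=s$,
$$
\|\sL^{\rm near}\bu\|_{\mathcal X^s}\le C\big(\|\sL_m\bu\|_{\mathcal X^s}+\|\bu\|_{\mathcal X^0}\big).
$$
The same bound follows for $\|\bu\|_{\mathcal X^s}$. Since $\be_m$ is bounded in $\mathcal X^s$, the claim is proved.

\medskip
4. The second derivative of $\mathcal G$ is uniformly bounded on a ball of fixed radius about $\bg_m$ in $\mathcal X^s$. Indeed, $\bg_m$ is bounded in $W^{s+2,\infty}$, the spaces $H^{s-1}$ and $H^s$ are algebras, and every nonlinear term in \eqref{G} is a divergence. By \eqref{res}, Step 3 and the contraction principle, the system
\begin{equation}\label{ring}
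\mathcal G(\bg_m+\bu)=\mu\be_m,\qquad (\bu,\be_m)=0
\end{equation}
has a solution with $\|\bu\|_{\mathcal X^s}+|\mu|\le Cm^{-1/2}$. It is continuous in $L$, and the linearization of \eqref{ring} at this solution is invertible.

Pair \eqref{ring} with $\bt_m$. The term linear in $\bu$ is $(\bu,\sL_m\bt_m)=O(m^{-1})$, and the quadratic remainder is $O(m^{-1}\sqrt m)$. Hence \eqref{force} gives
$$
\mu\,(\be_m,\bt_m)=-2\pi T(L)+o(1).
$$
By Proposition \ref{Pcol}(iii), we can fix $m$ so large that $\mu(L_0)<0<\mu(L_1)$.

\medskip
5. For this $m$, consider the following system for $(g,\zeta,\mu)$:
\begin{gather*}
\eps^{-2}\Pi^\perp\mathcal R=0,\qquad 4\eps^{-3}\Pi_1\mathbb Q\mathcal R=\mu\nabla\gamma_m,\\
\int\nabla(g-f_m\cos m\theta)\cdot\nabla\gamma_m\,dx=0 .
\end{gather*}
By Lemma \ref{Lred} it is smooth up to $\eps=0$. For $\eps=0$, the elimination of $\zeta$ from this system and the elimination of $w$ from \eqref{ring} lead to the same equations. So Step 4 provides a solution for $\eps=0$ with an invertible linearization.

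The implicit function theorem gives solutions for all small $\eps$, continuous in $(L,\eps)$. The signs of $\mu$ at $L_0$ and $L_1$ persist. Thus for every small $\eps$ there is an $L$ with $\mu=0$. For this $L$ we have $\mathcal R=\Pi_0\mathbb P\mathcal R$, and Lemma \ref{Lmean} gives $\mathcal R=0$.

By Section \ref{S2} we have obtained a rotating wave. Its initial state satisfies
$$
\bV\circ Y=-\eps\nabla Dg+O(\eps^2),\qquad \bE\circ Y=\eps\nabla g+O(\eps^2)\qquad\text{in }H^s .
$$
Composition with $Y^{-1}$ is bounded on $H^s$ and changes these fields by $O(\eps^2)$ in $H^{s-1}$. This gives \eqref{form} with $g=f_\eps\cos m\theta$. The norm $\|\nabla g\|_{L^2}$ is bounded below because $g$ is close to $f_m\cos m\theta$. The bounds on $\omega$ follow from \eqref{ans}, and $n\ge\frac12$ because $\nabla\xi=O(\eps)$. The theorem is proved. \qed

\section{Behavior of density}

From \eqref{field} and \eqref{form},
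$$
n=1-\eps\,\Delta\big(f_\eps\cos(m\theta-\omega t)\big)+O(\eps^2),
$$
so the density oscillates at the first order in $\eps$ with the single frequency $\omega$. Along the characteristic \eqref{X} it equals $1/\det\nabla Y(R_{-\varkappa t/m}x)$, which has the period $2\pi/\varkappa(x)$.

This period differs from particle to particle. In the radially symmetric case such a difference makes the characteristics cross \cite{CS}. Here each particle also drifts around the axis with the angular velocity $\Omega=(\omega-\varkappa)/m$. The phase that it gains or loses is exactly the phase of the wave at its new position. The resulting shear preserves volume, so it does not affect the density.

\begin{remark}
System \eqref{EP} is invariant under $(n,\bV,\bE)(t,x)\mapsto(n,c\bV,c\bE)(t,x/c)$. Hence rings of every radius occur.
\end{remark}

\begin{remark}
The vorticity of our solutions is small but not zero, since by \eqref{tau} the circulation does not vanish where $0<\tau<\tau_0$. We do not know whether irrotational solutions of finite energy can be globally smooth for $\bd=3$. We also make no claim about the stability of the rings, or about the model with a magnetic field, in which a rotating wave can radiate.
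\end{remark}

\end{document}
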